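\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lp}{\mathtt{p}}
\newcommand{\lqq}{\mathtt{q}}
\newcommand{\lo}{{\langle}}
\newcommand{\lc}{{\rangle}}
\newcommand{\first}{{\vdash}}
\newcommand{\last}{{\dashv}}

\begin{document}
\title[Safe symbols and equal entropy factors]{$\Z^d$ subshifts with a safe symbol and no full shift factor of equal entropy}
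\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d \geq 2$ and $N \geq 2$, there is a $d$-dimensional SFT which has a safe symbol and entropy $\log N$ but does not factor onto the full shift on $N$ letters. Thus none of the usual mixing hypotheses extends the equal entropy factor theorem of Marcus to higher dimensions. Moreover, we construct infinitely many such SFTs, no two of which have a common subshift factor of entropy $\log N$. The strongest earlier counterexamples, from \cite{PS}, are block gluing and require $d \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic question about two topological dynamical systems is whether the first factors onto the second, meaning that some continuous surjection between them commutes with the actions. Such a map cannot create entropy, and one would like to know when this is the only obstacle. We study this question for $\Z^d$ shifts of finite type (SFTs), the spaces of colorings of $\Z^d$ defined by finitely many local rules.

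The simplest target is the full shift on $N$ letters. Its entropy is $\log N$, and since it has a fixed point, periodic points impose no restriction on the domain. In dimension one, entropy decides the matter.

\begin{theorem}[\cite{boyle}, \cite{marcus}]\label{thmMarcus}
A $\Z$ SFT $X$ factors onto the full shift on $N$ letters if and only if $h(X) \geq \log N$.
\end{theorem}

Johnson and Madden \cite{JM} asked whether the same is true for $d>1$ (see also \cite[Question 1.1]{BS}). Some uniform mixing hypothesis is needed, since a topologically mixing $\Z^d$ SFT of large entropy may have no nontrivial full shift factor at all \cite{BPS}. Many such hypotheses are in use. Among the weakest is block gluing \cite{BPS}. Stronger ones include corner gluing, uniform filling, strong irreducibility, the finite extension property \cite{BMP}, topological strong spatial mixing \cite{briceno}, and contractibility \cite{meyerovitch, PoS}. For an SFT, every one of these follows from the existence of a safe symbol, a letter which may overwrite any set of sites.

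When the entropy inequality is strict, block gluing suffices. This was proved in \cite{BPS}, following \cite{JM} and \cite{desai}, and Brice\~no, McGoff, and Pavlov later enlarged the class of targets.

\begin{theorem}[\cite{BMP}]\label{thmBMP}
Let $Y$ be a $\Z^d$ SFT with the finite extension property and a fixed point. Then $Y$ is a factor of every block gluing $\Z^d$ subshift $X$ with $h(X)>h(Y)$.
\end{theorem}

Much less is known about equal entropies, which is Marcus's part of Theorem~\ref{thmMarcus}. The answer is positive for group shifts \cite{BSgroup}. In the other direction, Boyle and Schraudner gave the first counterexamples, and Pavlov and Schraudner obtained block gluing ones by using a third dimension.

\begin{theorem}[\cite{BS}]
For $d \geq 2$, there are $\Z^d$ SFTs whose entropy is $\log N$ for an integer $N$ and which do not factor onto the full shift on $N$ letters.
\end{theorem}

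\begin{theorem}[\cite{PS}]
For $d \geq 3$ and $N \geq 2$, some block gluing $\Z^d$ SFT of entropy $\log N$ does not factor onto the full shift on $N$ letters.
\end{theorem}

To our knowledge, the question has remained open for block gluing SFTs when $d=2$, and for each of the stronger hypotheses above in every dimension $d \geq 2$. In this work, we give a negative answer in all of these cases. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $d \geq 2$ and $N \geq 2$, and let $X_0$ be the full $\Z^d$ shift on $N$ letters. There exist $\Z^d$ SFTs $X_1, X_2, \ldots$, each with a safe symbol, entropy $\log N$, and a unique measure of maximal entropy, such that for $0 \leq i < j$, no subshift of entropy $\log N$ is a factor of both $X_i$ and $X_j$.
\end{theorem}

Since $X_0$ is a factor of itself, we obtain the following corollary.

\begin{corollary}\label{maincor}
For every $d \geq 2$ and every nontrivial $\Z^d$ full shift $Y$, there is a $\Z^d$ SFT $X$ with a safe symbol and $h(X)=h(Y)$ which does not factor onto $Y$.
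\end{corollary}

In particular, the strict inequality in Theorem~\ref{thmBMP} is needed even when $X$ is an SFT with a safe symbol and $Y$ is a full shift. The obstruction is topological: with their measures of maximal entropy, all of the $X_j$ are finitarily isomorphic to $X_0$ (Remark~\ref{finitary}).

\section{Definitions}\label{defs}

Distances in $\Z^d$ are measured in the $\ell_\infty$ norm, and $e_1, \ldots, e_d$ is the standard basis. A \textbf{box} is a product of finite intervals, and $Q_k=[-k,k]^d$. For $B \subset \Z^d$, we write $\partial_k B$ for the set of $v \in B$ with $v+Q_k \not\subset B$.

\begin{definition}
Let $\cA$ be a finite alphabet. A \textbf{pattern} with shape $B$ is an element of $\cA^B$. A \textbf{$\Z^d$ subshift} is a closed, translation invariant set $X \subset \cA^{\Z^d}$. It is an \textbf{SFT} if it consists of the points avoiding all translates of finitely many patterns of finite shape. We write $L_B(X)$ for the set of restrictions to $B$ of points of $X$. The \textbf{entropy} of $X$ is $h(X)=\lim_n |Q_n|^{-1}\log|L_{Q_n}(X)|$.
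\end{definition}

\begin{definition}
A \textbf{factor map} $\phi: X \to Y$ between subshifts is a continuous surjection commuting with translations, and a \textbf{conjugacy} is a bijective factor map. Every factor map has a \textbf{radius} $r$, meaning that $x(v+Q_r)$ determines $\phi(x)(v)$.
\end{definition}

\begin{definition}
A letter is a \textbf{safe symbol} for $X$ if $X$ is closed under writing that letter over arbitrary sets of sites.
\end{definition}

\begin{definition}
A \textbf{measure of maximal entropy} on $X$ is a translation invariant Borel probability measure on $X$ with entropy $h(X)$.
\end{definition}

Every nonempty subshift has such a measure, and every invariant measure on a factor of $X$ is the image of an invariant measure on $X$. We also use the following case of the Lanford--Ruelle theorem (see \cite[Theorem 4.2]{ruelle} and \cite{BuS}).

\begin{theorem}\label{LR}
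Let $\nu$ be a measure of maximal entropy on an SFT $X$, and let $B \subset \Z^d$ be finite. Under $\nu$, the conditional distribution of $x(B)$ given $x(B^c)$ is almost surely uniform on the patterns which complete $x(B^c)$ to a point of $X$.
\end{theorem}

The next proposition records two standard features of equal entropy factor maps. Part (b) is a form of Moore's Garden of Eden argument \cite{moore}.

\begin{proposition}\label{GoE}
Let $X \subset \cA^{\Z^d}$ be an SFT with a unique measure of maximal entropy $\mu$, and suppose that $\mu$ has full support. Let $\phi: X \to Y$ be a factor map of radius $r$, where $h(Y)=h(X)$.
\begin{itemize}
\item[(a)] The only measure of maximal entropy on $Y$ is $\phi_*\mu$.
\item[(b)] For every $s \geq r$ there is $c$ such that, for every box $B$, at most $|\cA|^{|\partial_c B|}$ patterns in $L_B(X)$ have any given image on $B \setminus \partial_s B$.
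\end{itemize}
\end{proposition}

\begin{proof}
A lift of a measure of maximal entropy on $Y$ has entropy at least $h(X)$, and so equals $\mu$. This proves (a).

For (b), let $g$ bound the diameters of the forbidden patterns of $X$, and put $c=s+r+g$. If the bound fails, then two distinct patterns $p,p' \in L_B(X)$ agree on $\partial_c B$ and have the same image on $B \setminus \partial_s B$. Replacing an occurrence of $p$ by $p'$ in a point of $X$ then gives a point of $X$ with the same image. Order sites and patterns lexicographically, and assume that $p'<p$. Given $y \in Y$ and $n$, choose $x \in \phi^{-1}(y)$ with $x(Q_n)$ least. Then $p$ does not occur within $x(Q_n)$. By compactness, the subshift of points of $X$ avoiding $p$ maps onto $Y$. It therefore has entropy $h(X)$ and must carry $\mu$, contradicting full support.
\end{proof}

Finally, we need Wang tiles with weights, which are allowed to be negative.

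\begin{definition}
A \textbf{weighted tile set} is a finite set $T$ in which each tile $\tau$ has a nonzero integer \textbf{weight} $\omega(\tau)$ and \textbf{colors} $\tau^{\pm i} \in \cC \cup \{0\}$ on its faces $\pm i$, $1 \leq i \leq d$. Here $\cC$ is finite, and the color $0 \notin \cC$ is called \textbf{blank}.

For $\Omega \subset \Z^d$, a \textbf{tiling in $\Omega$} is a map $t$ from a finite subset of $\Omega$ to $T$ such that $t(v)^{+i}=t(v+e_i)^{-i}$ whenever $v,v+e_i \in \Omega$, where all faces of an unoccupied site count as blank. Its weight $\omega(t)$ is the product of the weights of its tiles. Adjacent sites of $\Omega$ are \textbf{linked} if their common color is not blank, and this divides $t$ into connected \textbf{components}. A component is \textbf{open} if it shows a nonblank color to a site outside $\Omega$, and \textbf{closed} otherwise.
\end{definition}

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

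We start from a simple SFT of entropy $\log N$ and let the number of labels available at certain sites depend on the nearby symbols. Representing an interaction by multiplicities in this way goes back to \cite{BuS} and \cite{haggstrom}. As in the high temperature expansions of statistical mechanics, the effect on pattern counts is a signed sum over tilings. We design the tiles so that the closed tilings are cubes which cancel in pairs, and so the entropy does not change.

A clopen set can detect the difference between two canceling cubes, and its measure is a series with one term for each cube size. The sizes are so sparse that, by Liouville's argument, the sum can only be rational if the terms are eventually zero. For the preimages of cylinders under an equal entropy factor map, this will force certain integers to vanish although their sum is positive. The idea of obstructing a factor map through the arithmetic of measures of clopen sets is due to \cite{BS}.

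The proof has six stages. The first two concern only tiles, the third builds the SFT, and the last three rule out common factors. Fix $d \geq 2$ and $N \geq 2$.

\medskip

\textbf{Stage 1: The tiles.} Fix a deterministic Turing machine routine which, started on the word $1^k$ at the left end of a one-sided tape, counts to $2^{k!}$ in binary and then restores the tape and the head position. Slow it down so that the head moves only at every twentieth step, and let $m_k$ be its running time. We may assume that $2^{k!} \leq m_k \leq 4^{k!}$ for large $k$, so that
\begin{equation}\label{growth}
m_{k+1}/m_k^d \to \infty.
\end{equation}
Choose a large $k_0$, with $m_{k+1} \geq 100m_k$ for $k \geq k_0$. For $j \geq 1$, let $\cK_j$ be the set of odd multiples of $2^{j-1}$ which are at least $k_0$. These sets are infinite and pairwise disjoint, and $X_j$ will be built from $\cK_j$. For now, fix one of them and call it $\cK$.

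Consider a nondeterministic machine, slowed in the same way, which starts on an empty tape, writes $1^k$ for a $k \in \cK$ of its choice, returns to the left end, and runs the routine six times. We attach to each state one of the letters $\first, \la, \lb, \lo, \lp, \lqq, \lc, \last$ according to the phase of the computation, and we insert four pauses of one step each. In this way we arrange that the runs ending with the letter $\last$ spell exactly the words
\[
u_k = \first\, \la^{m_k'}\, \lb^{m_k}\, \lo\, \lp^{m_k} \lqq^{m_k} \,\lc\, \lb^{m_k}\, \la^{m_k}\, \last \qquad (k \in \cK).
\]
Here $m_k'=m_k+O(k)$, and $m_k \leq m_k' \leq 2m_k$ since $k_0$ is large. The length $n_k$ of $u_k$ satisfies $6m_k+4 \leq n_k \leq 7m_k+4$.

The tile set $T$ consists of all tiles with the four layers below. The color of a nonblank face is the list of everything displayed on it.

\begin{enumerate}
\item \emph{Letters.} A tile has letters $\lambda_1,\ldots,\lambda_d$. Its face $-i$ is blank exactly when $\lambda_i=\first$, and its face $+i$ is blank exactly when $\lambda_i=\last$. A nonblank face $\pm i$ displays all $\lambda_j$ with $j \neq i$.

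\item \emph{Bits.} For each pair $i<j$, a tile has two bits. The first is displayed on the faces $-i$ and $+j$, and must be $1$ if either is blank. The second is displayed on the faces $-j$ and $+i$, and must be $0$ if either is blank. Thus bits are constant along staircase paths with alternating steps $e_i$ and $e_j$, and no staircase can join two opposite blank faces.

\item \emph{Machines.} For each ordered pair $i \neq j$ and each of the two faces $\pm j$, there is a layer in which every $(i,j)$-plane carries the usual tile simulation of our machine (see \cite{robinson}). Time runs in direction $e_i$. The tape begins at the tiles whose chosen face is blank and runs away from that face. Tiles with $\lambda_i=\first$ carry the initial configuration. The cells between the start of the tape and the head are flagged, so that no tape has a second head. The head may not leave the tape, and the letter of its state must equal $\lambda_i$. If $\lambda_j \in \{\lb,\lo,\lp,\lqq,\lc\}$, then this layer must be \textbf{idle}, that is, an empty unflagged cell with no head present or arriving.

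\item \emph{Signs.} A tile is \textbf{central} if all of its letters lie in $\{\lo,\lp,\lqq,\lc\}$. A central tile has a sign, $+$ or $-$. It is displayed on the face $-i$ unless $\lambda_i=\lo$, and on the face $+i$ unless $\lambda_i=\lc$.
\end{enumerate}

A noncentral tile has weight $1$, and a central tile with sign $+$ has weight $2$. A central tile with sign $-$ has weight $1$ if $\lambda_1=\lp$, weight $4$ if $\lambda_1=\lqq$, weight $-2$ if all of its letters are $\lo$, and weight $2$ otherwise.

A \textbf{core} of a tiling is a cube of occupied sites, of side $2m+2$ for some $m \geq 1$, in which the letters $\lambda_i$ spell $\lo\lp^m\lqq^m\lc$ along every line in direction $e_i$, for every $i$. All tiles of a core have the same sign, and no sign is displayed on its outer faces. Since $1 \cdot 4=2 \cdot 2$, the weight of a core is $\pm 2^{(2m+2)^d}$ according to its sign. Therefore \emph{reversing the sign of a core gives another tiling, which has the opposite weight.}

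\begin{lemma}\label{boxes}
Let $H$ be $\Z^d$ or a half-space $\{v : \pm v_j>a\}$, and let $P$ be a component of a tiling in $H$. Then $P$ occupies a box, on which $\lambda_i$ depends only on the $i$th coordinate.
\begin{itemize}
\item[(a)] Suppose that $P$ is open. Let $h$ be its side length in direction $j$, called its height, and let $w$ be its side length in a direction $i \neq j$. Then $h \leq w$. If $w \leq 10h$, then the letters $\lambda_i$ spell some $u_k$ with $k \in \cK$, and so $w=n_k$.
\item[(b)] If $P$ is closed, then for some $k \in \cK$ it is a cube of side $n_k$ whose letters spell $u_k$ in every direction.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $v$ and $v'$ are linked in a direction other than $i$. They have the same letter $\lambda_i$, and $H$ is a product set. Hence $v$ is linked to $v \pm e_i$ exactly when $v'$ is linked to $v' \pm e_i$. In that case the other letters carry over, so $v \pm e_i$ is linked to $v' \pm e_i$. It follows that $P$ is the product of the maximal linked segments through any one of its sites, and the first claim holds.

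In (a), both sides of $P$ perpendicular to $e_i$ are blank. If $h>w$, some staircase would join them, so $h \leq w$. The side of $P$ farthest from $H^c$ is also blank. Consider the machine whose tape begins there and whose time runs in direction $e_i$. Its head stays within distance $w/20$ of that side. If $w \leq 10h$, then $P$ contains its entire run, and this run spells the letters $\lambda_i$.

In (b), the same two arguments apply to every ordered pair of directions.
\end{proof}

We call the closed components \textbf{blocks}. Every block has exactly one core. In a block on $[0,n_k-1]^d$, the staircases force the first bit for $i<j$ to be $1$ exactly when $v_j \geq v_i$, and the second to be $1$ exactly when $v_j>v_i$. These values obey the rules. Moreover, since $n_k/20 \leq m_k$, a run spelling $u_k$ never reaches the cells which must be idle. Hence for $k \in \cK$, a given cube of side $n_k$ supports a positive number $F_k$ of blocks with core sign $+$, and the same number with core sign $-$.

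\medskip

\textbf{Stage 2: Tilings with a hole.} We will need to allow the tiling rules to fail inside a fixed box. The reason for running machines along every face is that such a hole then cannot produce large components of any new kind. The \textbf{radius} of a component is the largest norm of one of its sites.

\begin{lemma}\label{hole}
Fix $a$. Let $P$ be an open component of a tiling in $\Z^d \setminus Q_a$, and suppose that $P$ contains no core. If the radius $R$ of $P$ is large enough in terms of $a$, then $P$ is the restriction to $\Z^d \setminus Q_a$ of a unique block, and the core of this block meets $Q_a$.
\end{lemma}

\begin{proof}
In this proof, ``half-space'' means one of the $2d$ sets $\{\pm v_j>a\}$. Every component of the restriction of $P$ to a half-space is open, since otherwise $P$ would be closed.

For some half-space $H_0$, this restriction has a component $P_0$ of height $R-a$. By Lemma~\ref{boxes}, its other sides lie in $[R-a,2R+1]$, and hence are of the form $n_k$. Since $m_{k+1} \geq 100m_k$, only one $n_k$ lies in $[R/5,2R+1]$. Call it $n$, and write $m=m_k$. Then $P_0$ occupies $\Lambda \cap H_0$ for a cube $\Lambda$ of side $n$.

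Call a half-space $H$ \emph{deep} if $\Lambda \cap H$ has height at least $n/4$. For large $R$, the half-space $H_0$ is deep, and so is at least one of any two opposite half-spaces. We claim that for each deep $H$, the box $\Lambda \cap H$ is a component of the restriction of $P$ to $H$.

Suppose that this holds for $H$, and let $H'$ be deep and perpendicular to $H$. Let $P'$ be the component of the restriction of $P$ to $H'$ which contains $\Lambda \cap H \cap H'$. The boxes $P'$ and $\Lambda \cap H'$ have the same extent in each direction parallel to the boundary of $H$, and they share one end in the remaining direction. Let $w$ be the side of $P'$ in that direction. The height of $P'$ is at least
\[
n/4 \geq (R-a)/4 \geq (2R+1)/10,
\]
and $w \leq 2R+1$. By Lemma~\ref{boxes}, $w$ is one of the numbers $n_{k'}$ and lies in $[R/5,2R+1]$. So $w=n$, and $P'$ occupies $\Lambda \cap H'$. As $d \geq 2$, every deep half-space is reached from $H_0$ in at most two such steps, proving the claim.

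For deep $H$, the letters of $P$ on $\Lambda \cap H$ are those of a block on $\Lambda$. For directions parallel to the boundary of $H$ this is Lemma~\ref{boxes}, and the remaining letter can be read in a deep half-space perpendicular to $H$.

Let $C \subset \Lambda$ be the position of the core of a block on $\Lambda$. If $C$ were disjoint from $Q_a$, it would lie in a half-space. That half-space would be deep, and $P$ would contain a core. Therefore $C$ meets $Q_a$. Every $\Lambda \cap H$ now has height at least $2m-2a \geq n/4$, so all half-spaces are deep. Any two adjacent sites outside $Q_a$ lie in a common half-space, and hence $P$ occupies exactly $\Lambda \setminus Q_a$.

It remains to check the other layers. A staircase through a site of a half-space can be followed, in one of its two directions, to the boundary of $\Lambda$ without leaving that half-space. So all bits agree with those of a block. The set $C \setminus Q_a$ is connected, so the sign is constant on it. Since $m>2a+1$, all letters on $Q_{a+1}$ lie in $\{\lb,\lo,\lp,\lqq,\lc\}$, so the machine layers are idle around the hole. Thus $P$ can be completed to a block in exactly one way.
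\end{proof}

Conversely, suppose that $k \in \cK$ is large and that the core of a block of side $n_k$ meets $Q_a$. Then its restriction to $\Z^d \setminus Q_a$ is an open component with no core, and its radius is between $3m_k$ and $8m_k$.

\medskip

\textbf{Stage 3: The subshift.} Let $\cC$ be the set of nonblank colors of $T$, and put
\[
\cS=\{-1,1\}^{\cC}, \qquad \delta=\sum_{\tau \in T}|\omega(\tau)|, \qquad M=(4d+2)\delta.
\]
Choose $\rho$ so large that
\[
z:=N^\rho-N^{\rho-1}-M-d|\cS| \geq 16d^2(M+\delta).
\]
A \textbf{rod located at $v$} is the set $v+[0,\rho-1]e_1$ together with a type. It may be an \textbf{inert rod}, a \textbf{counter}, or a \textbf{spin rod} of one of the types $1,\ldots,d$. A \textbf{skeleton} is a family of disjoint rods, which need not cover $\Z^d$.

Let $Z$ be the set of labeled skeletons in which inert rods have labels in $\{1,\ldots,z\}$, spin rods have labels in $\cS$, and counters have labels in $\{1,\ldots,M\}$. We write the type and label of each rod at its location, and $*$ at all other sites. This makes $Z$ an SFT.

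In $Z$, each line in direction $e_1$ is an arbitrary concatenation of empty sites and of $N^\rho-N^{\rho-1}$ kinds of labeled rods. Since $N^{-1}+(N^\rho-N^{\rho-1})N^{-\rho}=1$, these lines form a mixing $\Z$ SFT of entropy $\log N$. Its unique measure of maximal entropy \cite{parry} gives probability $N^{1-s}/(1+\rho(N-1))$ to the event that a given concatenation of length $s$ fills a given interval. Let $\beta$ be the product of these measures over all lines. It is the unique measure of maximal entropy on $Z$, because such a measure must restrict to a measure of maximal entropy on each finite box of lines. We record two properties of $\beta$. Given the skeleton, the labels are independent and uniform. Also, there is an integer $\kappa$ such that
\begin{equation}\label{denom}
\kappa^{|Q_n|}\beta(E) \in \Z \quad \text{whenever $E$ is determined by the sites in $Q_n$.}
\end{equation}

Put $\ell=(d+1)\rho$, $f_1=\ell e_1$, and $f_i=e_i$ for $i \geq 2$. A \textbf{bond} is a pair $\{v,v+f_i\}$. It is \textbf{present} if a spin rod of type $i$ is located at $v+i\rho e_1$, and its label is then the label of that rod. Each spin rod belongs to exactly one bond. The bonds divide $\Z^d$ into $\ell$ \textbf{grids}, and we identify the grid with index $\gamma \in [0,\ell-1]$ with the usual lattice $\Z^d$ by the map $u \mapsto \gamma e_1+\sum_i u_if_i$. From now on, adjacency in tilings is along bonds, so that a tiling consists of one tiling in each grid. Radii are measured in grid coordinates.

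For a bond $e$, let $\chi_e^0=1$. For $c \in \cC$, let $\chi_e^c=\xi(c)$ if $e$ is present with label $\xi \in \cS$, and let $\chi_e^c=0$ if $e$ is not present. If a counter is located at $v$, put
\[
\alpha_{v,\tau}=\frac{\omega(\tau)}{M}\prod_{i=1}^d \chi_{\{v,v+f_i\}}^{\tau^{+i}}\,\chi_{\{v-f_i,v\}}^{\tau^{-i}},
\]
and otherwise put $\alpha_{v,\tau}=0$. For a map $t$ from a finite set of sites to $T$, let $\alpha_t=\prod_v \alpha_{v,t(v)}$. Finally, let
\[
w_v=1+\sum_{\tau \in T}\alpha_{v,\tau}.
\]
Then $Mw_v$ is an integer in $[M-\delta,M+\delta]$. For a counter at $v$, it depends only on the spin rods located in $v+Q_\ell$.

\emph{We define $X$ in the same way as $Z$, except that a counter at $v$ has a label in $\{1,\ldots,Mw_v\}$.} Clearly $X$ is an SFT.

\begin{lemma}\label{expand}
Fix a skeleton, and let $\mathbb{E}$ denote the average over its labelings in $Z$. Let $\Omega \subset \Z^d$, and let $D \subset \Omega$ be finite. Let $g$ be a function of finitely many labels, none of which belongs to a bond with both ends in $\Omega$. Then
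\[
\mathbb{E}\Big[g\prod_{v \in D}w_v\Big]=\sum_t \mathbb{E}[g\alpha_t],
\]
where $t$ runs over the tilings in $\Omega$ which occupy a subset of $D$ and have no core.
\end{lemma}

\begin{proof}
Expanding the product gives this sum over all maps $t$ from subsets of $D$ to $T$. A bond $e$ with both ends in $\Omega$ contributes a factor $\chi_e^c\chi_e^{c'}$, where $c$ and $c'$ are the colors at its two ends, and no other factor involves its label. If $c \neq c'$, this factor has mean zero, so only tilings contribute. If $c=c' \neq 0$, the factor is the indicator that $e$ is present, whatever $c$ is. Hence reversing the sign of a core negates $\alpha_t$. Reversing the first core, in a fixed enumeration of all cubes, pairs off the tilings which have a core.
\end{proof}

Join each counter to the spin rods of its present bonds, and call the resulting connected sets of counters and spin rods \textbf{clusters}. By Lemma~\ref{boxes}, the only tiling in $\Z^d$ without a core is the empty one. So Lemma~\ref{expand}, with $\Omega=\Z^d$ and $g=1$, gives $\mathbb{E}[\prod_{v \in D}w_v]=1$. Taking $D$ to be the set of counters of a cluster, we find that
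\begin{equation}\label{same}
\text{a finite cluster has equally many labelings in $X$ and in $Z$.}
\end{equation}

\begin{lemma}\label{mme}
The SFT $X$ has entropy $\log N$ and a unique measure of maximal entropy $\mu$, which has full support. Under $\mu$, the skeleton has the same distribution as under $\beta$, and all clusters are finite. Given the skeleton, the clusters and inert rods are labeled independently and uniformly.
\end{lemma}

\begin{proof}
In either $X$ or $Z$, a pattern on $Q_n$ extends to a point whose rods are all located in $Q_{n+\ell}$: keep the rods located in $Q_n$ and the spin rods located in $Q_{n+\ell}$, and erase the rest. By (\ref{same}), $X$ and $Z$ have equally many such points. So $h(X)=h(Z)=\log N$.

A counter can always be replaced by an inert rod with any label. By Theorem~\ref{LR}, any measure of maximal entropy on $X$ or $Z$ therefore satisfies
\begin{equation}\label{rare}
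\Pr(\text{$s$ given sites all hold counters}) \leq \Big(\frac{M+\delta}{z}\Big)^s \leq (16d^2)^{-s}.
\end{equation}
At most $(2d)^s$ paths of $s$ bonds start at a given site, so all clusters are almost surely finite.

For each translation class of finite clusters, choose a bijection between its labelings in $X$ and in $Z$. This defines a Borel bijection $\Psi$, commuting with translations, between the points of $X$ and of $Z$ whose clusters are all finite. It matches the measures of maximal entropy, so the only one on $X$ is $\mu=\Psi^{-1}_*\beta$. This measure has the stated description. Every neighborhood of a point with finitely many rods thus has positive measure, and such points are dense.
\end{proof}

\begin{lemma}\label{safe}
The SFT $X$ is conjugate to an SFT with a safe symbol.
\end{lemma}

\begin{proof}
Let $r_v \leq 2d$ be the number of present bonds at a counter $v$. Then $Mw_v-2\delta r_v>0$. Divide the top $2\delta r_v$ labels available at $v$ into groups of size $2\delta$, one for each present bond, in a fixed order. If the label at $v$ is in the group of the bond $e$, write $*$ at $v$, and add a note to the symbol of the spin rod of $e$. The note records which end of $e$ held the counter, and the position of its label within the group.

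This is an injective sliding block code, so its image is an SFT conjugate to $X$. The image is described by two conditions: all rods, including the counters recorded in notes, are disjoint; and each counter written explicitly has a label at most $Mw_v-2\delta r_v$.

Writing $*$ on a set of sites deletes some rods together with their notes, so the first condition is preserved. If an explicit counter loses a bond, then $r_v$ drops by at least $1$ and $Mw_v$ drops by at most $2\delta$. So the second condition is preserved as well, and $*$ is safe.
\end{proof}

We define $X_j$ to be the SFT given by Lemma~\ref{safe} when $\cK=\cK_j$. The remaining assertion of the theorem is invariant under conjugacy, so we continue to work with $X$.

\begin{remark}\label{finitary}
The map $\Psi$ and its inverse only need to examine one finite cluster to determine a given symbol. Applying \cite{KS} on each line shows that $(Z,\beta)$ is finitarily isomorphic to the uniform Bernoulli shift on $N$ letters, and hence so is $(X,\mu)$.
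\end{remark}

\textbf{Stage 4: The measure of a clopen set.} Fix $a$, and let
\[
A=[-a\ell,(a+1)\ell-1] \times [-a,a]^{d-1}, \qquad V=(2a+1)^d.
\]
The box $A$ meets each grid in its copy of $Q_a$, which has $V$ sites. Let $U \subset X$ be a set determined by the sites in $A \setminus \partial_\ell A$. In this stage and the next, implied constants and the meaning of ``large $k$'' may depend on $a$ and $U$.

For a point of $Z$ with $s$ counters located in $A$, let $g_U$ be $M^{-s}$ times the number of ways to relabel these counters, using $\{1,\ldots,Mw_v\}$ at $v$, so that the pattern on $A \setminus \partial_\ell A$ becomes one of those defining $U$. The function $g_U$ depends only on the sites in $A+Q_\ell$, and it does not involve the label of any bond with both ends outside $A$.

Fix a skeleton whose clusters are finite. Let $D$ be the set of sites outside $A$ holding a counter whose cluster has a rod located in $A+Q_\ell$. By Lemma~\ref{mme} and (\ref{same}), the conditional $\mu$-probability of $U$ given this skeleton is $\mathbb{E}[g_U\prod_{v \in D}w_v]$.

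Let $\cT$ be the set of tilings in $\Z^d \setminus A$ which have no core. All components of these tilings are open. So if $t \in \cT$ and $\alpha_t \neq 0$ on our skeleton, then $t$ occupies a subset of $D$. Applying Lemma~\ref{expand} and integrating over skeletons gives
\begin{equation}\label{series}
\mu(U)=\sum_{t \in \cT}\int g_U\alpha_t\,d\beta.
\end{equation}

To justify exchanging the sum and the integral, note that the domain of $t \in \cT$, together with $A$, meets each grid in a connected set containing the origin. There are at most $(2d)^{2n}$ such connected sets of size $n$. Hence there are at most $(s+1)^\ell(2d)^{2(s+\ell V)}$ possible domains of size $s$. By (\ref{rare}) and $\delta \leq M$, the sum of $\int|\alpha_t|\,d\beta$ over the tilings with one such domain is at most $(16d^2)^{-s}$. Therefore
\begin{equation}\label{tail}
\sum_{t \in \cT,\ |t| \geq s}\int|g_U\alpha_t|\,d\beta=O(2^{-s}),
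\end{equation}
where $|t|$ is the number of tiles of $t$.

For every $k$, whether or not it is in $\cK$, let $\Sigma_k(U)$ be the part of (\ref{series}) coming from tilings whose components all have radius at most $8m_k$.

\begin{lemma}\label{approx}
The following hold for large $k$.
\begin{itemize}
\item[(a)] $\Sigma_k(U)$ is rational, with denominator at most $\exp(O(m_k^d))$.
\item[(b)] $\mu(U)-\Sigma_k(U)=O(2^{-m_{k+1}})$.
\item[(c)] If $k \notin \cK$, then $\Sigma_k(U)=\Sigma_{k-1}(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For some $n=O(m_k)$, all integrands in $\Sigma_k(U)$ depend only on the sites in $Q_n$ and take values in $M^{-|Q_n|}\Z$. So (a) follows from (\ref{denom}). By Lemma~\ref{hole}, every large component of a tiling in $\cT$ comes from a block of side $n_{k'}$ with $k' \in \cK$, and has radius in $[3m_{k'},8m_{k'}]$. This proves (c). It also shows that each tiling omitted from $\Sigma_k(U)$ has at least $m_{k+1}$ tiles, so (b) follows from (\ref{tail}).
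\end{proof}

\textbf{Stage 5: The contribution of one block size.} Let $k \in \cK$ be large, and write $m=m_k$. We now compute $\Sigma_k(U)-\Sigma_{k-1}(U)$. By Lemma~\ref{hole}, each tiling counted in this difference has a component $P$ obtained by removing the hole $Q_a$ from a block $\widehat{P}$ of side $n_k$ whose core meets the hole. Fix such a block, say in the grid $\gamma$.

The \textbf{cell} of a site $v$ is $v+[0,\ell-1]e_1$. We call it \textbf{full} if it holds a counter at $v$ and the spin rods of the $d$ bonds $\{v,v+f_i\}$; these rods cover it exactly. The cells of the sites of the hole form the box $A_\gamma=A+\gamma e_1$, which contains $A \setminus \partial_\ell A$.

Let $G$ be the event that every site $v$ of $P$ holds a counter, and that the bond $\{v,v+f_i\}$ is present whenever the face $+i$ of $P(v)$ is not blank. This event is determined by the sites outside $A_\gamma$. On $G$, the cells of all sites of $Q_{a+2} \setminus Q_a$ in the grid $\gamma$ are full. Moreover,
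\begin{equation}\label{alphaP}
\alpha_P=M^{-|P|}\,\omega(P)\,\mathbf{1}_G\,\chi_P,
\end{equation}
where $\chi_P$ is the product of $\chi_e^c$ over the bonds $e$ joining $P$ to the hole, and $c$ is the color which $P$ shows along $e$. Exactly $b=d(2a+1)^{d-1}$ of these bonds have their spin rods outside $A_\gamma$. We call these rods the \textbf{outer rods}.

Suppose that $t \in \cT$ has $P$ as a component and that $\alpha_t$ is not identically zero. Any other component of $t$ is open, so it lies in another grid and has a site joined to $A$ by a bond. It cannot enter the full cells surrounding $A_\gamma$, since they hold no counter of another grid. It therefore lies in $A_\gamma \setminus A$. In particular, $P$ is the only large component of $t$. Conversely, adding $P$ to a tiling in $\cT$ which occupies a subset of $A_\gamma \setminus A$ gives a tiling in $\cT$. By Lemma~\ref{expand} with $g=g_U\alpha_P$, the tilings having $P$ as a component contribute
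\begin{equation}\label{oneblock}
\int g_U\alpha_P\prod_{v \in A_\gamma \setminus A}w_v\,d\beta.
\end{equation}

Given $G$, the labels of the outer rods and the labeled rods contained in $A_\gamma$ are jointly uniform, by Theorem~\ref{LR}. Let $W$ be the number of possibilities for these data in $Z$; it depends only on $a$. On $G$, no counter is located in $A \setminus A_\gamma$. So if $A_\gamma$ holds $s$ counters, then $g_U\prod_{v \in A_\gamma \setminus A}w_v$ is $M^{-s}$ times the number of ways to label them as in $X$ and obtain a pattern defining $U$. The factor $M^{-s}$ cancels the sum over their labels in $Z$. By (\ref{alphaP}), the integral (\ref{oneblock}) thus equals
\[
c_k\,\omega(P)\,I_P(U), \qquad \text{where} \quad c_k=\frac{\beta(G)}{M^{|P|}W}, \quad I_P(U)=\sum_x\chi_P(x).
\]
Here $x$ runs over the points of $U$ which consist of the outer rods together with any rods contained in $A_\gamma$.

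The number $I_P(U)$ is an integer, it is additive in $U$, and it depends on $P$ only through $\gamma$ and the tiles of $\widehat{P}$ in the hole. The positive number $c_k$ does not depend on the choice of $\widehat{P}$. Indeed, $|P|=n_k^d-V$, and $\beta(G)M^V|\cS|^{dV+b}/W$ is the probability that all counters and all linking bonds of the complete block $\widehat{P}$ are present, which is invariant under translation.

We next sum over $\widehat{P}$. The sites of the core whose letters all lie in $\{\lp,\lqq\}$ form $2^d$ cubes of side $m$. Apart from $O(m^{d-1})$ sites, each of them splits into $d!$ simplices according to the strict order of the coordinates, measured from its corner. On each simplex $\Delta$ the letters and bits are constant and the machines are idle. So $\Delta$ carries a single tile, $\tau_\Delta^+$ or $\tau_\Delta^-$ according to the sign of the core. These tiles do not depend on $k$, and they have equal colors on opposite faces. The weight of $\tau_\Delta^+$ is $2$. The weight of $\tau_\Delta^-$ is $1$ or $4$, and both values occur.

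When the hole lies in a simplex carrying the tile $\tau$, write $I_{\gamma,\tau}(U)$ for $I_P(U)$. In this case
\[
\omega(P)=\pm 2^{(2m+2)^d}\omega(\tau)^{-V},
\]
with the sign of the core. For $i \in \{1,2,4\}$, let $J_i(U)$ be the sum of the integers $I_{\gamma,\tau_\Delta^\pm}(U)$ over all $\gamma$, $\Delta$, and signs for which $\omega(\tau_\Delta^\pm)=i$.

For each $\gamma$ and $\Delta$, there are $m^d/d!+O(m^{d-1})$ positions of the block for which the hole lies in $\Delta$. There are only $O(m^{d-1})$ other positions for which the core meets the hole, and for those $|\omega(P)| \leq 2^{(2m+2)^d}$ and $I_P(U)=O(1)$. Each position and sign accounts for $F_k$ blocks. We conclude that
\begin{multline}\label{scale}
\frac{\Sigma_k(U)-\Sigma_{k-1}(U)}{c_kF_k2^{(2m+2)^d}}\\
=\frac{m^d}{d!}\Big(2^{-V}J_2(U)-J_1(U)-4^{-V}J_4(U)\Big)+O(m^{d-1}).
\end{multline}

We also need the value of $I_{\gamma,\tau}(X)$. It is the sum, over all skeletons consisting of the outer rods and rods contained in $A_\gamma$, of the number of labelings in $Z$ times $\mathbb{E}[\chi_P\prod_{v \in A_\gamma}w_v]$. Expand the product. As in Lemma~\ref{expand}, a term vanishes unless its colors match across every bond, including the bonds joining $P$ to the hole.

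The only tile having the colors of $\tau$ on its faces $-1,\ldots,-d$ is $\tau$ itself: these faces display all letters (as $d \geq 2$), all bits, and the sign, and the letters force the machines to be idle. By induction from a corner, a nonzero term must place $\tau$ at every site of the hole. Every cell of $A_\gamma$ must then be full, which leaves no room for other counters. So exactly one skeleton and one term survive, and
\[
I_{\gamma,\tau}(X)=M^V|\cS|^{dV+b}\big(\omega(\tau)/M\big)^V>0.
\]
In particular,
\begin{equation}\label{positive}
J_1(X)>0.
\end{equation}

\textbf{Stage 6: There is no common factor.} Let $X'$ be either the full shift on $N$ letters, or the SFT constructed as above from another of the sets $\cK_j$. Let $\mu'$ be its measure of maximal entropy. Suppose for a contradiction that $\phi: X \to Y$ and $\phi': X' \to Y$ are factor maps onto a subshift of entropy $\log N$. By Proposition~\ref{GoE}(a), $\phi_*\mu=\phi'_*\mu'$.

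Let $r$ be a radius for $\phi$, let $a$ be large, and define $A$ and $V$ as in Stage~4. For a pattern $y$ of $Y$ with shape $A \setminus \partial_{\ell+r}A$, let $U_y \subset X$ and $U_y' \subset X'$ be the preimages of its cylinder. Then $U_y$ is determined by the sites in $A \setminus \partial_\ell A$, and $\mu(U_y)=\mu'(U_y')$.

If $X'$ is the full shift, let $\Sigma_k'$ be the rational number $\mu'(U_y')$ for every $k$. Otherwise, let $\Sigma_k'$ be the approximations to $\mu'(U_y')$ given by Stage~4 for $X'$, using any sufficiently large box. In both cases the $\Sigma_k'$ have properties (a) and (b) of Lemma~\ref{approx}, and $\Sigma_k'=\Sigma_{k-1}'$ for large $k \in \cK$.

The difference $\Sigma_k(U_y)-\Sigma_k'$ is now a rational number of size $O(2^{-m_{k+1}})$ with denominator at most $\exp(O(m_k^d))$. By (\ref{growth}), it is zero for all large $k$. Hence $\Sigma_k(U_y)=\Sigma_{k-1}(U_y)$ for all large $k \in \cK$. Letting $k \to \infty$ through $\cK$ in (\ref{scale}), we obtain
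\begin{equation}\label{relation}
J_1(U_y)=2^{-V}J_2(U_y)-4^{-V}J_4(U_y).
\end{equation}
This identity no longer involves $k$, and it holds for every large $a$ and every $y$.

The shape of $y$ contains $A_\gamma \setminus \partial_{2\ell+r}A_\gamma$. Let $\cA$ be the alphabet of $X$, and let $c$ be given by Proposition~\ref{GoE}(b) for $s=2\ell+r$. The sum defining $I_{\gamma,\tau}(U_y)$ then has at most $|\cS|^b|\cA|^{|\partial_cA_\gamma|}$ terms, each of absolute value at most $1$. So there is a constant $K$, independent of $a$ and $y$, for which $|J_2(U_y)|$ and $|J_4(U_y)|$ are at most $\exp(Ka^{d-1})$. By (\ref{relation}),
\[
|J_1(U_y)| \leq 2 \cdot 2^{-(2a+1)^d}\exp(Ka^{d-1}).
\]
Choose $a$ so that the right-hand side is less than $1$. Since $J_1(U_y)$ is an integer, it vanishes for every $y$. The sets $U_y$ partition $X$, so $J_1(X)=\sum_yJ_1(U_y)=0$, contradicting (\ref{positive}). Together with Lemmas~\ref{mme} and~\ref{safe}, this proves Theorem~\ref{mainthm}. \qed

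\begin{thebibliography}{99}

\bibitem{boyle} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 541--557.

\bibitem{BPS} M. Boyle, R. Pavlov, and M. Schraudner, \emph{Multidimensional sofic shifts without separation and their factors}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4617--4653.

\bibitem{BSgroup} M. Boyle and M. Schraudner, \emph{$\Z^d$ group shifts and Bernoulli factors}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 367--387.

\bibitem{BS} M. Boyle and M. Schraudner, \emph{$\Z^d$ shifts of finite type without equal entropy full shift factors}, J. Difference Equ. Appl. \textbf{15} (2009), 47--52.

\bibitem{briceno} R. Brice\~no, \emph{The topological strong spatial mixing property and new conditions for pressure approximation}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1658--1696.

\bibitem{BMP} R. Brice\~no, K. McGoff, and R. Pavlov, \emph{Factoring onto $\Z^d$ subshifts with the finite extension property}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5129--5140.

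\bibitem{BuS} R. Burton and J. E. Steif, \emph{Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 213--235.

\bibitem{desai} A. Desai, \emph{A class of $\Z^d$ shifts of finite type which factors onto lower entropy full shifts}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2613--2621.

\bibitem{haggstrom} O. H\"aggstr\"om, \emph{On the relation between finite range potentials and subshifts of finite type}, Probab. Theory Related Fields \textbf{101} (1995), 469--478.

\bibitem{JM} A. Johnson and K. Madden, \emph{Factoring higher-dimensional shifts of finite type onto the full shift}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 811--822.

\bibitem{KS} M. Keane and M. Smorodinsky, \emph{Finitary isomorphisms of irreducible Markov shifts}, Israel J. Math. \textbf{34} (1979), 281--286.

\bibitem{marcus} B. Marcus, \emph{Factors and extensions of full shifts}, Monatsh. Math. \textbf{88} (1979), 239--247.

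\bibitem{meyerovitch} T. Meyerovitch, \emph{An embedding theorem for multidimensional subshifts}, arXiv:2312.05650.

\bibitem{moore} E. F. Moore, \emph{Machine models of self-reproduction}, Proc. Sympos. Appl. Math. \textbf{14} (1962), 17--33.

\bibitem{parry} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. \textbf{112} (1964), 55--66.

\bibitem{PS} R. Pavlov and M. Schraudner, \emph{Entropies realizable by block gluing $\Z^d$ shifts of finite type}, J. Anal. Math. \textbf{126} (2015), 113--174.

\bibitem{PoS} L. Poirier and V. Salo, \emph{Contractible subshifts}, arXiv:2401.16774.

\bibitem{robinson} R. M. Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem{ruelle} D. Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
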